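# An elementary proof of the Koh–Seo weighted $L^2$ estimates for the wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the homogeneous and inhomogeneous estimates of Koh and Seo for the wave equation with space-time Morrey–Campanato weights, endpoint included. It uses only the formula for the Poisson kernel, Plancherel's theorem, and the inequalities of Hölder, Minkowski and Young. No maximal functions, Muckenhoupt weights, square function estimates, interpolation theorems or stationary phase are needed.

## 1. Introduction

Let $n\ge2$, $z=(x,t)\in\mathbb R^{n+1}$, $D=\sqrt{-\Delta}$ and $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. For $w\ge0$ on $\mathbb R^{n+1}$, the norm of the Morrey–Campanato class $\mathfrak L^{\alpha,p}$ is
$$
[w]_{\alpha,p}=\sup_Q\ \ell(Q)^{\alpha}\Big(\frac1{|Q|}\int_Q w^p\Big)^{1/p},
$$
where $Q$ ranges over cubes and $\ell(Q)$ is the side length.

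Fix $\phi\in C_c^\infty(1/2,2)$ with $\sum_{N\in2^{\mathbb Z}}\phi(\rho/N)=1$ for $\rho>0$. Put $f_N=\phi(D/N)f$ and
$$
\|f\|_{\dot B^\gamma_{r,2}}^2=\sum_{N\in 2^{\mathbb Z}}N^{2\gamma}\|f_N\|_r^2 .
$$
By Plancherel's theorem, $\dot H^s=\dot B^s_{2,2}$. All indices below satisfy $\gamma<n/r$, and as usual we take $f=\sum_Nf_N$ in the sense of distributions. We write
$$
\mathcal IF(t)=\int_0^te^{i(t-t')D}F(t')\,dt' .
$$
Implicit constants depend only on $n$, $\phi$ and the exponents.

**Theorem A** (Koh–Seo [9, Theorem 1.1]). *If $\frac{n+1}4\le s<\frac n2$, $\alpha=2s+1$ and $1<p\le\frac{n+1}\alpha$, then*
$$
\|e^{itD}f\|_{L^2(w)}\lesssim[w]_{\alpha,p}^{1/2}\,\|f\|_{\dot H^s}.\tag{1}
$$
*If $\tilde s>\frac{n-1}2$, $1\le q,r\le2$, $\alpha=2\big(\tilde s-\frac1q-\frac nr+\frac{n+4}2\big)+1$ and $1<p\le\frac{n+1}\alpha$, then*
$$
\|\mathcal IF\|_{L^2(w)}\lesssim[w]_{\alpha,p}^{1/2}\,\|F\|_{L^q_t\dot B^{\tilde s+1}_{r,2}}.\tag{2}
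$$

### Previous proofs

The proof in [9] has three main parts.

1. The weight is replaced by a majorant that is an $A_2$ weight in $x$. This needs a Morrey bound for a partial maximal function and the Coifman–Rochberg theorem [4]. Kurtz's weighted Littlewood–Paley theorem [11] then reduces the problem to a single dyadic frequency.
2. The frequency-localized kernel is bounded by Littman's stationary phase theorem [12].
3. The dyadic pieces of that kernel are handled by bilinear real interpolation, following Keel and Tao [5] and Barceló, Bennett, Carbery, Ruiz and Vilela [2].

Koh and Seo [10] later extended (1) to
$$
\tfrac12<s<\tfrac n2,\qquad \max\big\{1,\tfrac{n+1}{4s}\big\}<p\le\tfrac{n+1}{2s+1}.\tag{3}
$$
Their second proof uses a simpler form of bilinear interpolation, but has the same three parts. Related work on power weights [6, 7] also relies on weighted Littlewood–Paley theory, stationary phase and bilinear interpolation; see [8] for higher-order Schrödinger equations. I know of no earlier proof of Theorem A that avoids these tools.

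### What is new

The contribution of this note is an elementary proof of the following statement.

**Theorem 1.** *Let $n\ge2$, $\alpha>0$ and $1<p\le\frac{n+1}\alpha$.*

*(a) Estimate (1) holds with $2s=\alpha-1$, provided that*
$$
\alpha>\tfrac{n+1}2+\tfrac1p.\tag{A}
$$

*(b) Let $1\le q,r\le2$ and $\sigma=\frac n{r'}+\frac1{q'}$. Estimate (2) holds with $2(\tilde s+1)=\alpha+n-1-2\sigma$, provided that*
$$
\alpha>2\sigma+1+\tfrac1p.\tag{B}
$$

The relations between $\alpha$ and $s,\tilde s$ are those of Theorem A. The hypothesis $s\ge\frac{n+1}4$ there means $\alpha\ge\frac{n+1}2+1$, and the hypothesis $\tilde s>\frac{n-1}2$ means $\alpha>2\sigma+2$. Since $p>1$, **Theorem 1 contains all of Theorem A**. It also lowers both regularity thresholds by $\frac1{2p'}$. For (1), this extra range is already contained in (3).

The three parts of the earlier proof are replaced as follows.

1. The frequencies are summed by one pointwise Cauchy–Schwarz inequality, using the weights $w^{1\pm\varepsilon}$.
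2. The kernel is given by an exact formula, because we use $e^{-D}$ in place of a compactly supported frequency cutoff.
3. The formula shows that the kernel concentrates near the light cone, which [9] does not use. Hölder's inequality turns this concentration into a power gain. The pieces of the kernel then sum as a geometric series, even at $s=\frac{n+1}4$.

These devices have classical sources. The Poisson kernel at complex time is a standard tool for wave equations; see, for example, [1]. The Cauchy–Schwarz step is the elementary inequality behind one inclusion in the Stein–Weiss identity $(L^2(w_0),L^2(w_1))_{1/2,2}=L^2(\sqrt{w_0w_1})$ [3, Theorem 5.4.1]. Powers of the weight, the $TT^*$ argument and the dyadic splitting of the kernel all occur in [9].

Section 2 contains the whole proof. Section 3, which is not needed for Theorem A, recovers the later range (3) by adding the three lines lemma.

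## 2. Proof of Theorem 1

### Step 1. The kernel

The Poisson kernel formula [13, Chapter I, Theorem 1.14] states that, for $\tau>0$,
$$
(2\pi)^{-n}\int_{\mathbb R^n}e^{ix\cdot\xi-\tau|\xi|}\,d\xi=\frac{c_n\,\tau}{(\tau^2+|x|^2)^{(n+1)/2}} .
$$
Both sides are holomorphic in $\operatorname{Re}\tau>0$, where $\tau^2+|x|^2\notin(-\infty,0]$. So the formula holds at $\tau=1-it$, where it gives the convolution kernel $K(\cdot,t)$ of $e^{itD}e^{-D}$. Factoring $\tau^2+|x|^2=(\tau+i|x|)(\tau-i|x|)$, we find
$$
|K(z)|=\frac{c_n\langle t\rangle}{\big(\langle|t|+|x|\rangle\,\langle|t|-|x|\rangle\big)^{\frac{n+1}2}}
\le c_n\,\langle z\rangle^{-\frac{n-1}2}\,\langle|t|-|x|\rangle^{-\frac{n+1}2}.
$$

Write $|K|=\sum_RK_R$, where $R=1,2,4,\dots$ and $K_R=|K|\,\mathbf 1_{R\le\langle z\rangle<2R}$. Each $K_R$ is even and is supported in a cube of side $4R$. Integrating first in $t$, using $\frac{n+1}2>1$, and then over $|x|\le2R$, we get
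$$
\|K_R\|_{L^a(\mathbb R^{n+1})}\lesssim R^{\frac na-\frac{n-1}2},\qquad1\le a\le\infty.\tag{4}
$$
On any cube of side $4R$, the $L^p$ norm of $w$ is at most $(4R)^{\frac{n+1}p-\alpha}[w]_{\alpha,p}$. Hölder's inequality and (4) with $a=p'$ therefore give
$$
\|K_R*w\|_\infty\lesssim R^{\frac{n+1}2+\frac1p-\alpha}\,[w]_{\alpha,p}.\tag{5}
$$
This bound also holds for $p=1$.

### Step 2. Two estimates at unit scale

We claim that
$$
\|e^{itD}e^{-D/2}g\|_{L^2(w)}^2\lesssim[w]_{\alpha,p}\,\|g\|_2^2\qquad\text{under (A)},\tag{6}
$$
$$
\|\mathcal I(e^{-D}G)\|_{L^2(w)}^2\lesssim[w]_{\alpha,p}\,\|G\|_{L^q_tL^r_x}^2\qquad\text{under (B)}.\tag{7}
$$

*Proof of (6).* The operator $Tg=e^{itD}e^{-D/2}g$ maps $L^2(\mathbb R^n)$ to $L^\infty(\mathbb R^{n+1})$, and $TT^*$ acts on $L^1(\mathbb R^{n+1})$ as convolution with $K$. Let $G$ be bounded with compact support. Since $2|G(z)||G(z')|\le|G(z)|^2+|G(z')|^2$ and $|K|$ is even,
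$$
\begin{aligned}
\|T^*(wG)\|_2^2&\le\iint|K(z-z')|\,|G(z)|\,|G(z')|\,w(z)w(z')\,dz\,dz'\\
&\le\big\||K|*w\big\|_\infty\,\|G\|_{L^2(w)}^2 .
\end{aligned}
$$
Under (A), summing (5) over $R$ gives $\||K|*w\|_\infty\lesssim[w]_{\alpha,p}$. Now (6) follows by duality.

*Proof of (7).* Pointwise, $|\mathcal I(e^{-D}G)|\le\sum_RK_R*|G|$. Expanding the square, with $y,y'\in\mathbb R^{n+1}$, we have
$$
\big\|K_R*|G|\big\|_{L^2(w)}^2=\iint|G(y)|\,|G(y')|\Big(\int K_R(z-y)K_R(z-y')\,w(z)\,dz\Big)dy\,dy'.
$$
The inner integral vanishes unless $y-y'\in Q:=[-4R,4R]^{n+1}$. By (4) and (5), it is at most
$$
\|K_R\|_\infty\|K_R*w\|_\infty\lesssim R^{1+\frac1p-\alpha}[w]_{\alpha,p}.
$$
Since $q,r\le2$, we may apply Young's inequality in $x$ and then in $t$:
$$
\iint\mathbf 1_Q(y-y')\,|G(y)|\,|G(y')|\,dy\,dy'\le\|\mathbf 1_Q\|_{L^{q'/2}_tL^{r'/2}_x}\|G\|_{L^q_tL^r_x}^2=(8R)^{2\sigma}\|G\|_{L^q_tL^r_x}^2 .
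$$
Hence
$$
\big\|K_R*|G|\big\|_{L^2(w)}^2\lesssim R^{2\sigma+1+\frac1p-\alpha}\,[w]_{\alpha,p}\,\|G\|_{L^q_tL^r_x}^2 .
$$
Under (B) the exponent is negative. Taking square roots and summing over $R$ proves (7).

### Step 3. Rescaling

From now on we treat both parts together. Set
$$
\begin{array}{lll}
u_N=e^{itD}f_N,&\quad E_N=N^{-1}\|f_N\|_2^2&\quad\text{in case (a)},\\[3pt]
u_N=\mathcal IF_N,&\quad E_N=N^{n-1-2\sigma}\|F_N\|_{L^q_tL^r_x}^2&\quad\text{in case (b)}.
\end{array}
$$
Neither $u_N$ nor $E_N$ depends on $\alpha$, $p$ or $w$. We claim that
$$
\int|u_N|^2\,w\lesssim[w]_{\alpha,p}\,N^\alpha E_N .\tag{8}
$$

On functions with Fourier support in $\{\frac12\le|\xi|\le2\}$, the operators $e^{D/2}$ and $e^D$ act as convolutions with fixed Schwartz functions. On such functions they are therefore bounded in every $L^r$ norm. So (8) for $N=1$ follows from (6) with $g=e^{D/2}f_1$, or from (7) with $G=e^DF_1$.

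For general $N$, the function $u_N(\cdot/N)$ is the solution with datum $f_N(\cdot/N)$ in case (a), and with forcing term $N^{-1}F_N(\cdot/N)$ in case (b). These have spatial Fourier support in $\{\frac12\le|\xi|\le2\}$. Their squared norms, in $L^2$ and $L^q_tL^r_x$ respectively, equal $N^{n+1}E_N$. Also $[w(\cdot/N)]_{\alpha,p}=N^\alpha[w]_{\alpha,p}$. The argument for $N=1$ thus gives
$$
\int|u_N|^2w=N^{-n-1}\int|u_N(z/N)|^2\,w(z/N)\,dz\lesssim[w]_{\alpha,p}\,N^\alpha E_N .
$$

### Step 4. Summing the frequencies

Normalize $[w]_{\alpha,p}=1$. Directly from the definition,
$$
[w^\theta]_{\theta\alpha,\,p/\theta}=[w]_{\alpha,p}^\theta=1\qquad(\theta>0).
$$
Replacing $(\alpha,p)$ by $(\theta\alpha,p/\theta)$ preserves the condition $\alpha p\le n+1$. The other hypotheses on $(\alpha,p)$ are strict inequalities, so they also persist for $\theta=1\pm\varepsilon$ if $\varepsilon\in(0,1)$ is small. Applying (8) to the weights $w^{1\pm\varepsilon}$ gives
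$$
\int|u_N|^2\,w^{1\pm\varepsilon}\lesssim N^{(1\pm\varepsilon)\alpha}E_N.\tag{9}
$$

At a point $z$ with $0<w(z)<\infty$, put
$$
m_N=\big(w(z)/N^\alpha\big)^{\varepsilon}+\big(w(z)/N^\alpha\big)^{-\varepsilon}.
$$
Splitting the dyadic sum at $N^\alpha=w(z)$ shows that $\sum_Nm_N^{-1}\le2/(1-2^{-\varepsilon\alpha})$, whatever the value of $w(z)$. By the Cauchy–Schwarz inequality,
$$
\Big(\sum_N|u_N|\Big)^2w\lesssim\sum_Nm_N|u_N|^2w=\sum_N|u_N|^2\big(N^{-\varepsilon\alpha}w^{1+\varepsilon}+N^{\varepsilon\alpha}w^{1-\varepsilon}\big).
$$
Integrating over $\{w>0\}$ and using (9), we obtain
$$
\int\Big(\sum_N|u_N|\Big)^2w\lesssim\sum_NN^\alpha E_N.\tag{10}
$$

In case (a), the right side is $\sum_NN^{2s}\|f_N\|_2^2\lesssim\|f\|_{\dot H^s}^2$. In case (b), it is
$$
\sum_NN^{2(\tilde s+1)}\|F_N\|_{L^q_tL^r_x}^2\le\|F\|_{L^q_t\dot B^{\tilde s+1}_{r,2}}^2,
$$
by Minkowski's inequality and $q\le2$.

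Finally, indicators of balls belong to $\mathfrak L^{\alpha,p}$. So (10) also shows that $\sum_Nu_N$ converges absolutely almost everywhere and in $L^2_{\rm loc}$. Its pointwise sum is therefore its distributional sum, which is $e^{itD}f$ in case (a) and $\mathcal IF$ in case (b). Thus (10) gives (1) and (2). This proves Theorem 1, and with it Theorem A. $\qquad\blacksquare$

## 3. Complement: the range (3)

With $\alpha=2s+1$, the condition $p>\frac{n+1}{4s}$ in (3) reads
$$
\alpha>1+\tfrac{n+1}{2p}.\tag{A$'$}
$$

**Proposition 2** (Koh–Seo [10]). *Theorem 1(a) remains true with (A′) in place of (A).*

*Proof.* Condition (A′) is a strict inequality, so Steps 3 and 4 apply unchanged once (6) is proved. As in [10], we split the kernel in time and combine a weighted bound with the energy bound. By homogeneity and monotone convergence, we may assume that $[w]_{\alpha,p}\le1$ and that $w$ is bounded.

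For $R=1,2,4,\dots$, let $A_R$ be convolution with $K\mathbf 1_{R\le\langle t\rangle<2R}$. All operator norms below are on $L^2(\mathbb R^{n+1})$. Since $e^{itD}e^{-D}$ is a contraction on $L^2(\mathbb R^n)$, Minkowski's inequality gives
$$
\|A_R\|\le4R.
$$

The kernel of $A_R$ is bounded in modulus by the even function $k=\sum_{S\ge R}K_S$. We have $[w^p]_{\alpha p,1}\le1$, and (A′) implies $\alpha p>\frac{n+3}2$. So (5), applied to $w^p$ with exponents $(\alpha p,1)$, gives $\|k*w^p\|_\infty\lesssim R^{\frac{n+3}2-\alpha p}$. By the Cauchy–Schwarz inequality,
$$
\iint k(z-z')\,\big(w(z)^{p/2}|G(z')|\big)\big(w(z')^{p/2}|H(z)|\big)\,dz\,dz'\le\|k*w^p\|_\infty\|G\|_2\|H\|_2 .
$$
Hence
$$
\|w^{p/2}A_Rw^{p/2}\|\lesssim R^{\frac{n+3}2-\alpha p}.
$$

For $G,H\in L^2$, consider the function
$$
\zeta\mapsto\int A_R(w^{\zeta/2}G)\,w^{\zeta/2}H\,dz,
$$
with $w^{\zeta/2}=0$ where $w=0$. It is bounded and continuous on the strip $0\le\operatorname{Re}\zeta\le p$ and holomorphic inside. The two operator bounds control it on the two boundary lines. Hadamard's three lines lemma at $\zeta=1$ yields
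$$
\|w^{1/2}A_Rw^{1/2}\|\lesssim R^{1-\frac1p}\,R^{\frac{n+3}{2p}-\alpha}=R^{1+\frac{n+1}{2p}-\alpha}.
$$
This is summable in $R$ by (A′). For bounded, compactly supported $G$ we conclude that
$$
\|T^*(wG)\|_2^2=\sum_R\int A_R(wG)\,\overline{wG}\,dz\lesssim\|G\|_{L^2(w)}^2 ,
$$
and (6) follows by duality. $\qquad\blacksquare$

## References

[1] J.-P. Anker and H.-W. Zhang, *Wave equation on general noncompact symmetric spaces*, arXiv:2010.08467.

[2] J. A. Barceló, J. M. Bennett, A. Carbery, A. Ruiz and M. C. Vilela, *Strichartz inequalities with weights in Morrey–Campanato classes*, Collect. Math. 61 (2010), 49–56.

[3] J. Bergh and J. Löfström, *Interpolation Spaces. An Introduction*, Springer, 1976.

[4] R. Coifman and R. Rochberg, *Another characterization of BMO*, Proc. Amer. Math. Soc. 79 (1980), 249–254.

[5] M. Keel and T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.

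[6] J. Kim, H. Lee, I. Seo and J. Seok, *On Morawetz estimates with time-dependent weights for the Klein–Gordon equation*, arXiv:1912.00313.

[7] S. Kim and I. Seo, *On Morawetz estimates for the elastic wave equation*, arXiv:2510.06958.

[8] Y. Koh and I. Seo, *Global well-posedness for higher-order Schrödinger equations in weighted $L^2$ spaces*, arXiv:1403.2915.

[9] Y. Koh and I. Seo, *On weighted $L^2$ estimates for solutions of the wave equation*, Proc. Amer. Math. Soc. 144 (2016), 3047–3061; arXiv:1312.7415.

[10] Y. Koh and I. Seo, *Strichartz and smoothing estimates in weighted $L^2$ spaces and their applications*, Indiana Univ. Math. J. 70 (2021); arXiv:1803.10430.

[11] D. Kurtz, *Littlewood–Paley and multiplier theorems on weighted $L^p$ spaces*, Trans. Amer. Math. Soc. 259 (1980), 235–254.

[12] W. Littman, *Fourier transforms of surface-carried measures and differentiability of surface averages*, Bull. Amer. Math. Soc. 69 (1963), 766–770.

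[13] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.
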